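\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Res}{Res}
\title[Jacobi Sums and Permutation Binomials]{Jacobi Sums and a Short Proof of
Characteristic Finiteness for Permutation Binomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Suppose that $X^r(X^s+a)$, with $a\ne0$, permutes $\F_{p^m}$, and let
$g=\gcd(s,p^m-1)$. Tang and Fan showed that each value of $g$ allows only
finitely many primes $p$, using Wendt's determinant when $6\nmid g$ and an
iterated resultant when $6\mid g$. We prove finiteness by a counting argument
that treats all $g$ alike, uses no resultants, and gives $p<g(g+1)$ in every
extension degree. We also prove the remaining assertions of their theorem.
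Those about the iterated resultant follow from one difference equation.
\end{abstract}
\maketitle

\section{Introduction}
Let $q=p^m$ be a power of a prime $p$, and let
\begin{equation}\label{eq:f}
 f(X):=X^r(X^s+a),\qquad r,s\geqslant1,\quad a\in\F_q^\times,\qquad
 g:=\gcd(s,q-1).
\end{equation}
Denote by $\mathcal P_g$ the set of primes $p$ such that, for some $m$, a
binomial~\eqref{eq:f} with the given value of $g$ permutes $\F_{p^m}$. The
purpose of this note is a simpler proof of the main theorem of Tang and
Fan~\cite[Theorem~1.1]{TF26} on these sets.

Their statement involves three integers. Write $\Phi_6(X):=X^2-X+1$, and let
$T_{g,k}\in\Z[X,Y]$ be given by
\begin{equation}\label{eq:T}
 T_{g,1}:=1,\qquad
 T_{g,k+1}:=\bigl[(X-gk)(Y-1)+kY\bigr]T_{g,k}-Y(Y-1)\partial_YT_{g,k}.
\end{equation}
The integers are
\begin{align*}
 W_g&:=\Res_X\bigl(X^g-1,\ (X+1)^g-1\bigr)&&(g\geqslant1),\\
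 E_g&:=\Res_X\bigl((X^g-1)/\Phi_6(X),\ (X-1)^g-1\bigr)&&(6\mid g),\\
 R_g&:=\Res_Y\bigl(\Phi_6(Y),\
   \Res_X(T_{g,g}(X,Y),T_{g,2g}(2X+1,Y))\bigr)&&(2\mid g).
\end{align*}
The first of them is Wendt's determinant.

\begin{theorem}[Characteristic finiteness; Tang--Fan]\label{thm:finite}
Let $g\geqslant1$.
\begin{enumerate}
\item[(i)] The set $\mathcal P_g$ is finite.
\item[(ii)] If $6\nmid g$, then $W_g\ne0$, and $p\mid W_g$ for all
$p\in\mathcal P_g$.
\item[(iii)] If $6\mid g$, then $E_g\ne0$, the integer $R_g$ is odd and hence
nonzero, and each $p\in\mathcal P_g$ satisfies $p\leqslant2g+1$ or
$p\mid E_gR_g$.
\end{enumerate}
\end{theorem}

We obtain (i) directly, in the following stronger form.

\begin{theorem}[Quadratic bound]\label{thm:bound}
Every $p\in\mathcal P_g$ satisfies $p<g(g+1)$.
\end{theorem}

Quadratic bounds were known for $q=p$: Masuda and
Zieve~\cite[Theorem~1.3]{MZ09} found $p-1\leqslant g(g+1)$, and Ayad, Belghaba,
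and Kihel~\cite[Theorem~1.7]{ABK14} found $p-1\leqslant g(g-1)$. The latter
authors asked for a bound on $p$ in terms of $g$ for arbitrary
$q$~\cite[\S1]{ABK14}, and gave one under a hypothesis on the order of $a$.
Theorem~\ref{thm:finite} supplies an unconditional bound, recorded
in~\cite[Remark~2.4]{TF26} as $p\leqslant2^g-1$ when $6\nmid g$.
Theorem~\ref{thm:bound} appears to be new for general $q$.

In~\cite{TF26}, part (i) is deduced from (ii) and (iii), so it rests on the
nonvanishing of $R_g$. Here it comes from a count. The permutation property
gives a sequence of vanishing sums, each with $g$ terms that are Jacobi sums
times roots of unity. Let $N(j)$ be the number of terms of the $j$-th sum that
reduce to zero in $\F_q$. A vanishing sum cannot have exactly one nonzero term,
so $N(j)\ne g-1$. For large $p$, the same observation applied to the
\emph{complex conjugate} of the first sum gives $N(1)=0$. This forces $N$ to
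climb from $0$ in steps of at most $1$, so it takes the value $g-1$ after all.

Looking for a power sum with a single surviving term is Hermite's method, on
which~\cite{MZ09,ABK14} are based; Fan~\cite{Fan26} applies it over extension
fields to exponents of the shape used here. The ingredients we add are the
conjugation and the count. The only result we quote is the absolute value of a
Jacobi sum.

Sections~\ref{sec:jacobi} and~\ref{sec:count} prove finiteness, and
Section~\ref{sec:div} proves (ii) and (iii). In that last section the product
argument, the use of two inverse power sums, and the idea of reducing $R_g$
modulo $2$ are those of Tang and Fan. The simplification there is a difference
equation for $T_{g,k}$. It replaces their three-variable auxiliary polynomials
and generating function, the repeated differentiation of a partial fraction
expansion, the reflection identity for resultants, and the evaluation of a
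resultant in $\F_4$
\cite[Lemmas~3.2, 3.3, 4.1 and Theorem~4.2]{TF26}.

\section{The quotient map and Jacobi sums}\label{sec:jacobi}
Suppose that $f$ permutes $\F_q$, and put
\[
 t:=(q-1)/g,\qquad \mu_t:=\{y\in\F_q:y^t=1\},\qquad \zeta:=(-a)^t.
\]
Both $x\mapsto x^s$ and $x\mapsto x^g$ map $\F_q^\times$ onto $\mu_t$. Since
$f$ has no nonzero root, $-a\notin\mu_t$. Also $f(x)=f(1)$ whenever
$x^{\gcd(r,g)}=1$. Hence
\begin{equation}\label{eq:basic}
 \zeta^g=1\ne\zeta,\qquad g\geqslant2,\qquad \gcd(r,g)=1.
\end{equation}
Choose $0\leqslant b<t$ with $sb\equiv rg\pmod{q-1}$, and let
$\psi(y):=y^b(y+a)^g$. Then $\psi(x^s)=f(x)^g$ for $x\ne0$, so $\psi$ permutes
$\mu_t$. This reduction is standard; see~\cite{WL91,Zie08}.

Let $\xi\in\mathbb C$ be a primitive $(q-1)$-th root of unity. Sending $\xi$ to
a generator of $\F_q^\times$ defines a ring homomorphism
$\rho\colon\Z[\xi]\to\F_q$. Let $\omega\colon\F_q^\times\to\langle\xi\rangle$
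be the character with $\rho(\omega(x))=x$. The Jacobi sums
\[
 J(k,n):=\sum_{x\in\F_q\setminus\{0,1\}}\omega(x)^{-k}\omega(1-x)^{-n}
 \in\Z[\xi]
\]
satisfy \cite[Theorem~5.22]{LN97}
\begin{equation}\label{eq:abs}
 J(k,n)\overline{J(k,n)}=q
 \qquad\text{if $q-1$ divides none of $k$, $n$, $k+n$.}
\end{equation}
For $j\geqslant1$ and $0\leqslant i<g$, define the integers
\[
 x_j:=\lfloor jbq/t\rfloor=gbj+\lfloor bj/t\rfloor,\qquad
 A_{j,i}:=\prod_{l=1}^{gj}(x_j-i+gl).
\]

\begin{lemma}[Vanishing sums]\label{lem:sum}
Let $1\leqslant j<t$ and $n=gj$. Let $k_0$ be the least nonnegative residue of
$bj$ modulo $t$, and put $J_{j,i}:=J(k_0+it,n)$ for $0\leqslant i<g$. Then
\begin{gather}
 \sum_{i=0}^{g-1}\omega(\zeta)^{-i}J_{j,i}=0,\label{eq:sum}\\
 -g^n\,n!\,\rho(J_{j,i})=A_{j,i}\quad\text{in }\F_q.\label{eq:red}
\end{gather}
\end{lemma}
\begin{proof}
The sum $\sum_{i=0}^{g-1}\omega(\zeta x^t)^{-i}$ equals $g$ if $y:=-ax$ lies in
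$\mu_t$, and $0$ otherwise. Each $y\in\mu_t$ arises from exactly one $x\ne0,1$,
and for this $x$ we have $x^{k_0}(1-x)^n=(-a)^{-k_0}a^{-n}\psi(y)^j$. So the
left side of~\eqref{eq:sum} is a multiple of
\[
 \sum_{y\in\mu_t}\omega(\psi(y))^{-j}=\sum_{y\in\mu_t}\omega(y)^{-j}=0.
\]

Formula~\eqref{eq:red} is the classical congruence for Jacobi sums. Put
$k=k_0+it$, so that $0\leqslant k\leqslant q-2$. Then
$\rho(J_{j,i})=\sum_{x\ne0}x^{-k}(1-x)^{q-1-n}$ is minus the coefficient of
$X^k$ in
\[
 (1-X)^{q-1-n}=(1-X^q)(1-X)^{-n-1}\in\F_q[X].
\]
Thus $\rho(J_{j,i})=-\binom{k+n}{n}$, and the left side of~\eqref{eq:red} is
$\prod_{l=1}^n(gk+gl)$. Finally, $gt\equiv-1\pmod p$ gives
$gk\equiv x_j-i\pmod p$.
\end{proof}

\section{Vanishing terms and characteristic finiteness}\label{sec:count}
\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Suppose that $f$ permutes $\F_q$ and $p\geqslant g(g+1)$. In particular
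$p>g^2$, so $t\geqslant g\geqslant2$. Let $N(j)$ be the number of multiples of
$p$ in the list
\begin{equation}\label{eq:list}
 x_j+1,\ x_j+2,\ \ldots,\ x_j+g^2j.
\end{equation}
Explicitly,
\[
 N(j)=\lfloor j\beta\rfloor-\lfloor j\alpha\rfloor,\qquad\text{where}\quad
 \alpha:=\frac{bq}{tp},\quad \beta:=\alpha+\frac{g^2}{p}.
\]
Call $j$ \emph{admissible} if $1\leqslant j<t$ and $gj<p$; thus $1$ is
admissible. The list~\eqref{eq:list} consists exactly of the factors of
$A_{j,0},\ldots,A_{j,g-1}$. For admissible $j$, the factors of any one
$A_{j,i}$ are distinct modulo $p$, and $p\nmid g^{gj}(gj)!$.
By~\eqref{eq:red}, $N(j)$ is then the number of $i$ with $\rho(J_{j,i})=0$.

\smallskip
\emph{Step 1: $N(j)\ne g-1$ for admissible $j$.}
Otherwise, applying $\rho$ to~\eqref{eq:sum} would leave exactly one nonzero
term.

\smallskip
\emph{Step 2: $N(1)=0$.}
For $j=1$ the list is $gb+1,\ldots,gb+g^2$, so $N(1)\leqslant1$. Suppose that
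$N(1)=1$. Then $b\ne0$ and $b\ne t-g$, because neither $1,\ldots,g^2$ nor
$q-g^2,\ldots,q-1$ contains a multiple of $p$. Hence $t$ divides neither $b$
nor $b+g$, and~\eqref{eq:abs} applies to every $J_{1,i}=J(b+it,g)$.
Conjugate~\eqref{eq:sum} and multiply by $q^{-1}\prod_hJ_{1,h}$ to get
\[
 \sum_{i=0}^{g-1}\omega(\zeta)^{i}\prod_{h\ne i}J_{1,h}=0.
\]
Since $\rho$ kills exactly one $J_{1,h}$, applying $\rho$ again leaves exactly
one nonzero term. This is impossible.

\smallskip
\emph{Step 3: $N$ takes the value $g-1$.}
Step~2 says that $\lfloor\alpha\rfloor=\lfloor\beta\rfloor$, so
\[
 N(j+1)-N(j)\leqslant(\lfloor\beta\rfloor+1)-\lfloor\alpha\rfloor=1.
\]
For $j_0:=\lceil(g-1)p/g^2\rceil$ we have
$N(j_0)\geqslant\lfloor j_0g^2/p\rfloor\geqslant g-1$. As $N(1)=0$, it follows
that $N(j)=g-1$ for some $1\leqslant j\leqslant j_0$. This $j$ is admissible,
since
\[
 gj_0<p-p/g+g\leqslant p-1\leqslant gt.
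\]
This contradicts Step~1.
\end{proof}

\begin{remark}[A slightly better bound]
In fact $p<g^2$. Suppose that $p>g^2$. Everything before the last display
remains valid, and $gj_0<p$ still holds. So we reach a contradiction unless
$j_0\geqslant t$, which forces $q=p$. Then $g\mid p-1$ and $g^2<p<g(g+1)$, so
$p=g^2+1$ and $t=g$. Now $N(1)=0$ gives $p\mid gb$, hence $b=0$ and $g\mid r$,
contrary to~\eqref{eq:basic}. For $q=p$, the inequality $p<g^2$ is equivalent
to the bound $p-1\leqslant g(g-1)$ of~\cite{ABK14}.
\end{remark}

\section{The product and resultant obstructions}\label{sec:div}
It remains to prove the statements about $W_g$, $E_g$, and $R_g$. The first
lemma follows~\cite[\S\S2--3]{TF26}; for its nonvanishing assertions see
also~\cite{Leh35,FG91}.

\begin{lemma}[Product obstruction]\label{lem:product}
If $6\nmid g$ then $W_g\ne0$, and if $6\mid g$ then $E_g\ne0$. If $f$ permutes
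$\F_q$, then $p\mid W_g$; if also $6\mid g$, then $p\mid E_g$ or
$\Phi_6(\zeta)=0$.
\end{lemma}
\begin{proof}
After a translation, $W_g$ is the resultant of $X^g-1$ and $(X-1)^g-1$. A
common complex root $z$ has $|z|=|z-1|=1$, so it is a root of $\Phi_6$ and has
order $6$. As $X^g-1$ is squarefree, the first sentence follows.

If $f$ permutes $\F_q$, then
\[
 -1=\prod_{x\ne0}f(x)=(-1)^r\prod_{y\in\mu_t}(y+a)^g=(-1)^r(\zeta-1)^g,
\]
because $\prod_{y\in\mu_t}(-a-y)=\zeta-1$ and $(-1)^{gt}=1$ in $\F_q$. For odd
$r$, this makes $\zeta$ a common root of the two polynomials in $\F_q$. For
even $r$, the integer $g$ is odd by~\eqref{eq:basic}, and $\zeta^{-1}$ is a
common root. Thus $p\mid W_g$. If $6\mid g$, then $r$ is odd, and the common
root $\zeta$ is a root of $\Phi_6$ or of $(X^g-1)/\Phi_6$. In the second case
$p\mid E_g$.
\end{proof}

Put $F_k:=T_{g,k}/(Y-1)^k$. In $F_k$ we may substitute for $Y$ any element
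$\eta\ne1$ of any field.

\begin{lemma}[Difference equation]\label{lem:diff}
For $k\geqslant1$,
\begin{equation}\label{eq:diff}
 YF_k(X-1,Y)-F_k(X,Y)=\prod_{l=1}^{k-1}(X-gl).
\end{equation}
Consequently, if $\eta^g=1\ne\eta$ in a field $K$, then in $K[X]$
\begin{equation}\label{eq:closed}
 -gk\,F_k(X,\eta)=\sum_{i=0}^{g-1}\eta^i\prod_{l=0}^{k-1}(X-i-gl).
\end{equation}
\end{lemma}
\begin{proof}
The recurrence~\eqref{eq:T} says that $F_1=-\sum_{i\geqslant0}Y^i$ and
$F_{k+1}=(X-gk-Y\partial_Y)F_k$. Hence
$F_k=-\sum_{i\geqslant0}Y^i\prod_{l=1}^{k-1}(X-i-gl)$ as a power series in $Y$,
and~\eqref{eq:diff} follows by telescoping.

The linear map $Q(X)\mapsto\eta Q(X-1)-Q(X)$ is injective on $K[X]$, since it
multiplies leading coefficients by $\eta-1$. By telescoping, it sends the right
side of~\eqref{eq:closed} to
\[
 \prod_{l=1}^{k}(X-gl)-\prod_{l=0}^{k-1}(X-gl)=-gk\prod_{l=1}^{k-1}(X-gl).
\]
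By~\eqref{eq:diff}, the left side has the same image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Theorem~\ref{thm:bound} gives (i), and Lemma~\ref{lem:product} gives (ii) and
the nonvanishing of $E_g$.

Let $g$ be even. By~\eqref{eq:T}, $T_{g,g}$ has degree $g-1$ in $X$ and leading
coefficient $(Y-1)^{g-1}$. Since $\Phi_6(1)=1$, this coefficient is nonzero at
the roots of $\Phi_6$ in every characteristic. When one of the two leading
coefficients stays nonzero, a resultant specializes to zero exactly when the
specialized polynomials have a common root. So a prime $\ell$ divides $R_g$ if
and only if the system
\begin{equation}\label{eq:system}
 \Phi_6(\eta)=F_g(x,\eta)=F_{2g}(2x+1,\eta)=0
\end{equation}
has a solution $(x,\eta)$ over $\overline{\F}_\ell$.

In characteristic $2$, a solution would have $F_{2g}(1,\eta)=0$.
But~\eqref{eq:diff} at $X=0$ and $X=1$ gives
\[
 \eta F_{2g}(1,\eta)-F_{2g}(0,\eta)=0,\qquad
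 \eta F_{2g}(0,\eta)-F_{2g}(1,\eta)=1,
\]
and these equations would then yield $0=1$. Hence $R_g$ is odd.

Finally, suppose that $6\mid g$, that $f$ permutes $\F_q$, and that $p>2g+1$
and $p\nmid E_g$. Then $t>2$, and both $\zeta$ and $\zeta^{-1}$ are roots of
$\Phi_6$ by Lemma~\ref{lem:product}. For $j=1,2$, Lemma~\ref{lem:sum} gives
$\sum_{i=0}^{g-1}\zeta^{-i}A_{j,i}=0$. We read this sum forwards and backwards,
using
\[
 A_{j,i}=\prod_{l=0}^{gj-1}(x_j+g^2j-i-gl),\qquad
 A_{j,g-1-i}=\prod_{l=0}^{gj-1}(-x_j-1-i-gl);
\]
the second formula carries no sign because $gj$ is even. As $p\nmid g^2j$,
formula~\eqref{eq:closed} turns the two readings into
\[
 F_{gj}(x_j+g^2j,\zeta^{-1})=0,\qquad F_{gj}(-x_j-1,\zeta)=0
 \qquad(j=1,2).
\]
By its definition, $x_2$ equals $2x_1+1$ or $2x_1$. In the first case
$(x_1+g^2,\zeta^{-1})$ solves~\eqref{eq:system}, and in the second
$(-x_1-1,\zeta)$ does. Thus $p\mid R_g$, which completes (iii).
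\end{proof}

\end{document}
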